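\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Nklt}{\mathrm{Nklt}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title{Rational Curves and Quasi-Projectivity Criteria for Moishezon Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Moishezon space $Y$ with $\Q$-factorial, log terminal singularities is quasi-projective outside a closed subset of codimension at least $2$ which is a union of rational curves $C$ with $-[C]\in\NE(Y)$. For a pair with arbitrary singularities, the same holds after passing to a dlt modification. This strengthens the projectivity criterion of Villalobos-Paz and removes its klt hypothesis. We also characterise quasi-projectivity without assuming properness, and projectivity without assuming $\Q$-factoriality. A non-projective, $\Q$-factorial, log canonical threefold with no rational curves shows that the modification cannot be avoided.
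\end{abstract}

\section{Introduction}

By a theorem of Artin \cite{Art}, Moishezon spaces are the same thing as proper algebraic spaces over $\mathbb{C}$. Hironaka's threefolds \cite[Appendix B]{Har} show that even the smooth ones need not be projective. In these examples the failure is confined to a few rational curves: they support a numerically trivial effective cycle, and their complement is quasi-projective. We show that a similar picture holds in general. Given a proper morphism $\psi:Y\to U$, call a curve $C\subset Y$ \emph{null} if $\psi(C)$ is a point and $-[C]\in\NE(Y/U)$. A projective morphism has no null curves.

Peternell \cite{Pet} found a rational curve on every non-projective smooth Moishezon threefold. Shokurov \cite{Sho} did so in all dimensions, using the minimal model program; see also \cite[Section 1.4]{BCHM}. Koll\'ar \cite[Theorem 5.1.4]{Kol2} proved that a non-projective, normal, $\Q$-factorial Moishezon threefold contains a null curve. Villalobos-Paz \cite[Theorem 1.1]{VP} then showed that if $(Y,\Delta)$ is klt, then either $Y$ contains a null rational curve, or some small $\Q$-factorial modification of $Y$ is projective over $U$. Hacon, Li and Xie \cite[Theorem 1.3]{HLX} recently proved the K\"ahler analogue for generalised klt pairs. The last two results need klt singularities, and they produce one curve with no information on its position.

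We remove the restriction on the singularities, and we show that null rational curves account for all of the failure of projectivity. A \emph{pair} $(Y,\Delta)$ consists of a normal, irreducible algebraic space and an $\R$-divisor with coefficients in $[0,1]$, such that $K_Y+\Delta$ is $\R$-Cartier. A \emph{dlt modification} is a projective birational morphism $f:Y'\to Y$, with reduced exceptional divisor $E$, such that $(Y',f^{-1}_*\Delta+E)$ is dlt and every component of $E$ has discrepancy $\le -1$ with respect to $(Y,\Delta)$. It is crepant if the pair is log canonical, and small if the pair is klt. All algebraic spaces in this paper are separated and of finite type over a field $k$ of characteristic $0$.

\begin{thm}\label{main}
Suppose that $\psi:Y\to U$ is a proper morphism of algebraic spaces and that $(Y,\Delta)$ is any pair. Then there are a $\Q$-factorial dlt modification $f:Y'\to Y$ and a closed subset $Z\subset Y$ of codimension at least $2$, such that
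\begin{enumerate}
\item every closed point of $Z$ lies on a null rational curve contained in $Z$, and
\item $Y'\setminus f^{-1}(Z)$ is quasi-projective over $U$.
\end{enumerate}
In particular, either $Y$ contains a null rational curve, or $(Y,\Delta)$ has a $\Q$-factorial dlt modification that is projective over $U$.
\end{thm}

For klt pairs, the last sentence is the theorem of Villalobos-Paz. The existence of $Z$ goes further even when $Y$ is smooth and $U$ is a point:

\begin{cor}\label{moi}
A Moishezon space with $\Q$-factorial, log terminal singularities is quasi-projective outside a closed union of null rational curves of codimension at least $2$. In dimension $3$, it is quasi-projective outside finitely many null rational curves.
\end{cor}

Thus every point at which such a space is not a scheme lies on a null rational curve. Hironaka's threefolds show that the bound on the codimension is optimal. Since we know where the curves lie, we can also drop properness:

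\begin{cor}\label{open}
Suppose that $Y$ is $\Q$-factorial and log terminal. A morphism $Y\to U$ is quasi-projective if and only if it has a normal compactification $\overline Y\to U$ in which no null rational curve meets $Y$. In particular, it is quasi-projective if its fibres contain no rational curves, complete or not.
\end{cor}

Our next result characterises the projectivity of $Y$ itself. We write $\Nklt(Y,\Delta)$ for the non-klt locus.

\begin{thm}\label{proj}
Suppose that $\psi:Y\to U$ is proper and that $(Y,\Delta)$ is any pair. Then $\psi$ is projective if and only if $Y$ contains no null rational curve, $Y$ carries a $\psi$-big Cartier divisor, and some $\psi$-nef $\R$-Cartier divisor on $Y$ is $\psi$-ample on $\Nklt(Y,\Delta)$.
\end{thm}

This contains both the criterion for $\Q$-factorial klt spaces in \cite{VP} and Koll\'ar's criterion for threefolds; see Corollary \ref{lowdim}. Its klt case is close to the K\"ahler criterion for adjoint classes with big boundary in \cite{HLX}. It shows that null rational curves detect the non-projectivity of a $\Q$-factorial space with isolated non-klt points. This fails once the non-klt locus is a curve, so both alternatives in the theorem of Villalobos-Paz can fail for log canonical pairs:

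\begin{thm}\label{ex}
There is a $\Q$-factorial, log canonical Moishezon threefold $Y$ with no rational curves, such that neither $Y$ nor any small modification of $Y$ is projective.
\end{thm}

The proofs in \cite{VP} and \cite{HLX} run an MMP over $Y$ and find a curve at a step where projectivity, or the K\"ahler property, would be lost. We instead run an MMP over $U$ whose steps are trivial for a general nef class on $Y$, and we study the graphs of the resulting maps out of $Y$. By a theorem of Hacon and McKernan \cite{HM}, the fibres of these graphs are chains of null rational curves. This part is in the spirit of the uniruledness theorems for adjoint base loci in \cite{Tak} and \cite{BBP}. The fibres may sweep out all of $Y$, so the bound on the codimension needs a second argument. There we stop the MMP when the last divisor over a given codimension $2$ subset is contracted, and use that model to enlarge a quasi-projective open set.

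Section 2 sets up these tools. Theorem \ref{main} and its corollaries are proved in Section 3, and Theorems \ref{proj} and \ref{ex} in Section 4. We do not decide whether the big divisor in Theorem \ref{proj} is needed for klt pairs; see the final remark.

\section{Technical Results on Ample Models}

A morphism is quasi-projective if it has a relatively ample line bundle, and a curve is rational if its geometric components are. In the proofs, points, fibres and curves are taken over a fixed algebraically closed field $K$ of uncountable transcendence degree over $k$. A \emph{chart} of an algebraic space $S$ is an affine scheme with a surjective \'etale morphism to $S_K$. Over a chart we work one connected component at a time. ``Generically finite'' means generically finite onto the image.

Besides the negativity lemma and the cone, contraction and base point free theorems \cite[Chapter 3]{KM}, we use the following results. In the first three, $(X,B)$ is a klt pair of dimension $n$, projective over a normal quasi-projective variety $T$.
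\begin{enumerate}[(A)]
\item If $X$ is $\Q$-factorial and $B$ is big over $T$, then the $(K_X+B)$-MMP over $T$ with scaling ends with a minimal model or a Mori fibre space. If moreover $K_X+B$ is nef over $T$, it is semiample over $T$ \cite[Corollaries 1.4.2 and 3.9.2]{BCHM}.
\item Every $(K_X+B)$-negative extremal ray of $\NE(X/T)$ contains a curve $C$ with $(K_X+B)\cdot C\ge -2n$; see \cite{Kaw} and \cite[Theorem 3.8.1]{BCHM}.
\item If $B$ is big over $T$ and $K_X+B\sim_{\R,T}0$, then for every proper birational $W\to X$, the connected components of the fibres of $W\to T$ are rationally chain connected \cite[Theorem 1.2]{HM}. This includes the case $T=X$. (Real coefficients reduce to rational ones by perturbation.)
\item For a proper morphism of algebraic spaces, a $\Q$-Cartier divisor that is big on every positive-dimensional subvariety of every fibre is relatively ample. This is the Nakai--Moishezon criterion \cite[Theorem 3.11]{Kol1}.
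\end{enumerate}

We work under the following hypotheses: \\

$(\dagger)$ $\psi:Y\to U$ is proper, and $Y$ is normal and irreducible of dimension $n$. The morphism $g:X\to Y$ is a resolution such that $X$ is projective over $U$ and $\Ex(g)$ is an snc divisor. $L$ is a $\psi$-nef $\R$-Cartier divisor on $Y$. \\

Such a $g$ exists by Chow's lemma \cite[Tag 088U]{Stacks} and resolution of singularities. After taking the Stein factorisation, we assume that $U$ is normal and that $\psi$ is surjective with connected fibres. We keep the same letter for the pullbacks and birational transforms of a divisor when no confusion can arise.

\begin{nota}
An \emph{$L$-curve} is a rational curve $C$ contracted by $\psi$ with $L\cdot C=0$. A closed subset is \emph{$L$-covered} if it is a union of $L$-curves.
\end{nota}

\begin{lem}\label{spec}
Suppose that $V\subset Y$ is closed and irreducible.
\begin{enumerate}
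\item If a general point of $V$ lies on an $L$-curve contained in $V$, then $V$ is $L$-covered.
\item If a general point of $V$ lies on an $L$-curve, then $V$ is contained in an $L$-covered closed subset of dimension at most $\dim V+1$.
\item If $L$ lies in the relative interior of the nef cone of $Y/U$, then a curve $C$ contracted by $\psi$ is null if and only if $L\cdot C=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Take an $L$-curve through a $K$-point lying over the generic point of $V$, and spread it out. We get a $k$-variety $S$ and a family $S\times\mathbb{P}^1\to Y$ of $L$-curves such that $S\times\{0\}$ dominates $V$. After cutting down $S$, we have $\dim S=\dim V$. Let $V^+$ be the closure of the image of the family. Each point of $V^+$ lies on the limit of a one-parameter subfamily. This limit is a connected union of rational curves in $V^+$ contracted by $\psi$, and each of them has $L$-degree $0$ because $L$ is nef. This proves (2). In case (1) we have $V^+=V$. The normality of $Y$ was not used.

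For (3), a linear function that is non-negative on a convex cone vanishes at a point of the relative interior only if it vanishes on the whole cone. So $L\cdot C=0$ if and only if every nef class is non-negative on $-[C]$. By duality, this says that $-[C]\in\NE(Y/U)$.
\end{proof}

An $L$-curve through a $\bar k$-point specialises to an $L$-curve through that point which is defined over $\bar k$. So, for $L$ as in (3), an $L$-covered closed subset satisfies the first condition of Theorem \ref{main}.

We recall ample models from \cite[Definition 3.6.5 and Lemma 3.6.6]{BCHM}. Over an affine base, $X\dashrightarrow T$ is the \emph{ample model} of $D$ if, on a resolution $p:W\to X$, $q:W\to T$, the morphism $q$ is a contraction and
\begin{equation}\label{zar}
p^*D\sim_\R q^*H_T+N,
\end{equation}
where $H_T$ is ample and $N\ge0$ is contained in every effective divisor $\R$-linearly equivalent to $p^*D$. The ample model is unique. When $D$ is big, it is characterised as the birational contraction for which the transform $H_T$ of $D$ is ample and $N=p^*D-q^*H_T$ is effective and $q$-exceptional.

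\begin{lem}\label{ample}
Assume $(\dagger)$, and let $S$ be $Y$ or $U$. Suppose that $(X,\Theta)$ is dlt, that $A$ is an $\R$-divisor ample over $S$, and that $D=K_X+\Theta+A$ is pseudo-effective over $S$. Let $\Lambda$ be the smallest affine space of divisors that is defined over $\Q$ and contains $D$. Then there is a rational map $X\dashrightarrow T$ to a normal space projective over $S$ which, over a chart of $S$, is the ample model of every $D'\in\Lambda$ close to $D$. The support of $p_*N$ is the pullback of a reduced divisor $\Fix_S(D)$ on $X$.
\end{lem}
\begin{proof}
Over a chart, $\Theta+A$ is $\R$-linearly equivalent to a big klt boundary. By (A), there are a minimal model $X\dashrightarrow X^{\min}$ and a contraction $\pi:X^{\min}\to T$ such that
\[ D^{\min}=\pi^*\Big(\sum h_aH_a\Big)+\sum c_b\,\mathrm{div}(u_b), \]
where the $H_a$ are ample Cartier divisors, $h_a>0$, and the $u_b$ are rational functions. This is a system of linear equations over $\Q$ in $D$, $h_a$ and $c_b$. Hence it has a solution with $h_a>0$ for every $D'\in\Lambda$ close to $D$. The map $X\dashrightarrow X^{\min}$ remains $D'$-negative, since by the negativity lemma this amounts to one strict inequality for each contracted divisor. So $T$ is the ample model of $D'$.

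Now take $D'$ rational. Then $T$ is the Proj of the section algebra of $D'$. The support of $p_*N$ is the union of the divisors contracted by $X\dashrightarrow X^{\min}$, which is the support of the fixed part of a sufficiently divisible multiple of $D'$. Both descriptions make sense over $S$ and commute with flat base change.
\end{proof}

\begin{lem}\label{small}
Assume $(\dagger)$. Let $(X,\Theta)$ be dlt and let $H$ be an $\R$-divisor ample over $U$. Suppose that, over an open set $Y_0\subset Y$, we have $K_X+\Theta=g^*M+F$ with $M$ $\R$-Cartier and $F$ exceptional. Then the following holds for $0<\epsilon\ll1$, all $m\ge0$, and $S=Y$ or $U$. If $D=K_X+\Theta+\epsilon H+mL$ is pseudo-effective over $S$, then $\Fix_S(D)$ contains every component of $F$ with positive coefficient.
\end{lem}
\begin{proof}
Since $g$ is birational, over a chart of $Y_0$ we can write $H\sim_\R-H^-$ with $H^-\ge0$. Choose $\epsilon$ so that the coefficients of $\epsilon H^-$ are smaller than the positive coefficients of $F$. By \eqref{zar}, after a further \'etale base change, $p^*(F-\epsilon H^-)-N$ is nef over $Y_0$. Its pushforward to $Y_0$ is $\le0$, so the negativity lemma gives $N\ge p^*(F-\epsilon H^-)$.
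\end{proof}

The relative interior of the nef cone of $Y$ might contain no rational class, so we have to allow real coefficients in $L$. The usual argument with lengths of extremal rays then needs an extra estimate. For a prime divisor $E\subset X$, we write $E_W$ for its birational transform on $W$.

\begin{thm}\label{mmp}
Assume $(\dagger)$. Let $(X,\Theta)$ be dlt, let $A$ be an $\R$-divisor ample over $U$, and let $m\gg0$. Put
\[ D_t=K_X+\Theta+tA+mL,\qquad \tau=\min\{t\ge1: D_t\text{ is pseudo-effective over }U\}. \]
For $t\ge\tau$, let $X\dashrightarrow T_t$ be the ample model of $D_t$ over $U$, resolved by $p:W\to X$ and $q:W\to T_t$.
\begin{enumerate}
\item The fibres of $q$ are connected and rationally chain connected. Over a chart of $U$, we have $p^*L\sim_\R q^*L_T$ for some $\R$-Cartier divisor $L_T$ on $T_t$.
\item If $\tau>1$, then $\dim T_\tau<n$.
\item For every prime divisor $E\subset X$, the set of $t\ge\tau$ with $E\not\subset\Fix_U(D_t)$ is an interval $[t_E,\infty)$. If $t=t_E>\tau$, then $E_W\to T_t$ is not generically finite.
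\item If $E\subset\lfloor\Theta\rfloor$ and $t\ge t_E$, then the irreducible components of a general fibre of $E_W\to q(E_W)$ are rationally connected.
\end{enumerate}
\end{thm}
\begin{proof}
We work over a chart of $U$. Write $L=\sum r_jL_j$ on $X$, where the $L_j$ are Cartier and the $r_j$ are linearly independent over $\Q$. Choose $\eta>0$ such that all the divisors $\frac12A\pm\eta L_j$ are ample. There are only finitely many numbers $\sum r_ja_j$ with $a_j\in\mathbb{Z}$ and $|a_j|\le2n/\eta$. Choose $m_0>0$ such that the positive ones are all at least $2n/m_0$.

Run the $(K_X+\Theta+A+m_0L)$-MMP with scaling of $A$, using (A). We claim that each of its extremal rays is $L$-trivial. Suppose that this holds up to a model $X^i$. The earlier rays are then trivial for each $L_j$. So, by the contraction theorem, the $L_j$ are Cartier and $L$ is nef on $X^i$. Let $C$ be a curve in the next ray whose degree, with respect to a fixed ample Cartier divisor, is minimal.

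Let $A'$ be one of the divisors $\frac12A$ and $\frac12A\pm\eta L_j$. Both $A'$ and $A-A'$ are ample on $X$. So there are effective divisors $B'\sim_\R\Theta+A'$ and $B''\sim_\R A-A'$ with $(X,B'+B'')$ klt. The earlier steps are negative for this pair, so $(X^i,B'+B'')$ is klt, and hence so is $(X^i,B')$. By (B) and the minimality of $C$,
\[ (K_{X^i}+\Theta+A')\cdot C\ge-2n. \]
On the other hand, $A\cdot C>0$ because we are scaling by $A$, and so
\[ (K_{X^i}+\Theta+\tfrac12A)\cdot C<-m_0\,L\cdot C\le0. \]
Together these give $|L_j\cdot C|\le2n/\eta$ for all $j$, and $L\cdot C<2n/m_0$. Therefore $L\cdot C=0$, which proves the claim.

Fix $m>m_0$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the numbers such that the $i$th ray is $D_{\lambda_i}$-trivial. If the MMP ends with a minimal model, then $\tau=1$. Otherwise $\tau$ is the number attached to the ray of the Mori fibre space. For $t\ge\tau$, let $X_t$ be the outcome of the steps with $\lambda_i>t$. On $X_t$, both $L$ and $D_t-(m-m_0)L$ are nef. So $X_t$ is a minimal model of $D_t$ and of $D_t+L$, and on it these two divisors are semiample and vanish on the same curves. Both are therefore pulled back along the contraction $X_t\to T_t$, and so are $L$ and $K_{X_t}+\Theta+tA$. Now (C) gives (1).

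Statement (2) holds because bigness is an open condition. For (3), put $t_E=\lambda_i$ if the $i$th step contracts $E$, and $t_E=\tau$ if no birational step does. The steps with $\lambda_i=t$ are $D_t$-trivial, so they take place over $T_t$. This gives the second assertion of (3).

For (4), replace $E$ by a component of its pullback to the chart. Put $B=(1-\delta)(\Theta-E)+A''$, where $0<\delta\ll1$ and $A''\sim_\R tA+\delta(\Theta-E)$ is a general effective ample divisor. The pair $(X,E+B)$ is plt, and hence so is $(X_t,E+B)$. The transform $E_t$ of $E$ is a divisor on $X_t$. By adjunction we get a klt pair $(E_t,B_E)$ with $K_{E_t}+B_E\sim_{\R,T_t}0$ and $B_E\ge A''|_{E_t}$. On a common resolution, the pullback of $A''$ from $X_t$ is its pullback from $X$ plus an effective divisor exceptional over $X_t$. So $A''|_{E_t}$ is big. We conclude by applying (C) to a resolution of $E_t$, whose general fibres over $q(E_W)$ are smooth.
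\end{proof}

\begin{nota}
Let $\phi:Y\dashrightarrow T$ be a dominant rational map of spaces proper over $U$, with graph $\Gamma\subset Y\times_UT$. We view the fibres of $\Gamma\to T$ as subsets of $Y$, and call $\phi$ \emph{admissible} if each of them is a point or is $L$-covered. By Theorem \ref{mmp}(1), the induced maps $\phi_t:Y\dashrightarrow T_t$ are admissible.

An irreducible closed subset $V\subset Y$ is \emph{bad} if it has codimension $2$ and is not $L$-covered. We say that $\phi$ is \emph{defined at} $V$ if it is a morphism near the generic point of $V$.
\end{nota}

\begin{lem}\label{graph}
Suppose that $\phi$ is admissible and is not defined at a bad subset $V$. Then some prime divisor $G\subset\Gamma$ maps onto $V$, and $G\to T$ is generically finite or surjective.
\end{lem}
\begin{proof}
The divisor $G$ exists by Zariski's Main Theorem. Suppose that $G\to T$ is neither generically finite nor surjective. Then a general point of $G$ lies on an $L$-curve in its fibre over $T$. Since $G$ is an irreducible component of the preimage of its image in $T$, this curve lies in $G$. So $V$ is $L$-covered by Lemma \ref{spec}(1), a contradiction.
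\end{proof}

The last lemma is a relative form of the classical principle that isolated $\Q$-factorial points do not obstruct projectivity; compare \cite[Section 5.1]{Kol2}.

\begin{lem}\label{enlarge}
Let $\phi:Y^*\to T$ be a morphism with $Y^*$ normal, irreducible and $\Q$-factorial. Let $B\subset Y^*$ be a closed subset of codimension at least $2$ such that $Y^*\setminus B$ is quasi-projective over $T$. If $T^\circ\subset T$ is open and $B\cap\phi^{-1}(T^\circ)$ is finite over $T^\circ$, then $(Y^*\setminus B)\cup\phi^{-1}(T^\circ)$ is quasi-projective over $T$.
\end{lem}
\begin{proof}
We may assume that this union is $Y^*$. Put $Y_1=Y^*\setminus B$. Choose a compactification $\overline Y$ of $Y^*$ over $T$, which exists by \cite{CLO}, and a projective compactification $P$ of $Y_1$ over $T$. A proper birational morphism that is an isomorphism over an open set is dominated by a blow-up centred outside that set \cite[Corollaire 5.7.12]{RG}. So, after blowing up and normalising $P$, we have a morphism $h:P\to\overline Y$ which is an isomorphism over $Y_1$. Let $H_P$ be a divisor on $P$ ample over $T$, and let $H$ be its transform on $Y^*$. Then $H$ is $\Q$-Cartier, and it is relatively ample on $Y_1$.

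Work for the moment over $T^\circ$. There $B$ is closed in $\overline Y$, so we may glue $Y^*$ and $P\setminus h^{-1}(B)$ along $Y_1$. The result $P'$ is proper over $\overline Y$, and the natural morphism $h':P\to P'$ is an isomorphism outside $B$. The divisor $H'=h'_*H_P$ is $\Q$-Cartier, and $h'^*H'-H_P$ is effective and supported over $B$. No positive-dimensional subvariety of a fibre of $P'\to T^\circ$ lies in $B$, so $H'$ is big on all such subvarieties. By (D), $H'$ is ample over $T^\circ$. Thus $H$ is relatively ample on $\phi^{-1}(T^\circ)$.

To see that $H$ is relatively ample on $Y^*$, we may assume that $T$ is affine. We must cover $Y^*$ by affine sets of the form $\{s\ne0\}$, where $s$ is a section of a multiple of $H$. For a point over $T^\circ$, take such a section over a principal open set $\{a\neq0\}\subset T^\circ$, and multiply it by a high power of $a$. For a point of $Y_1$, take such a section on $Y_1$. It extends to $Y^*$ by normality. Its non-vanishing locus does not grow, because the complement of a dense affine open set has pure codimension $1$.
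\end{proof}

\section{A Characterisation of Quasi-Projectivity}

We first deal with subsets of codimension $2$.

\begin{thm}\label{codim}
Assume $(\dagger)$, and suppose that $Y$ is $\Q$-factorial and log terminal. Then there is a closed subset $B\subset Y$ of codimension at least $2$, with no bad components, such that $Y\setminus B$ is quasi-projective over $U$.
\end{thm}
\begin{proof}
Let $\Theta$ be the reduced exceptional divisor of $g$. Then $K_X+\Theta-g^*K_Y$ has positive coefficient along every exceptional divisor. Choose $A=\epsilon H$ as in Lemma \ref{small}, and use the notation of Theorem \ref{mmp} and its proof. If $\tau=1$, then $t_E>1$ for every exceptional $E$. So, by Theorem \ref{mmp}(2),
\begin{equation}\label{fib}
t_E=\tau\text{ for some exceptional }E\quad\Longrightarrow\quad\dim T_\tau<n.
\end{equation}

\emph{Step 1. Suppose that $E$ is exceptional, that $V=g(E)$ is bad, and that $t\ge t_E$. Then $\dim q(E_W)\ge n-2$. In particular, if $\phi_t$ is defined at $V$, then it is generically finite on $V$.}

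Otherwise a general fibre of $E_W\to q(E_W)$ has dimension at least $2$, whereas a general fibre of $E_W\to V$ is a curve. By Theorem \ref{mmp}(1) and (4), a general point of $V$ then lies on an $L$-curve in $V$. This contradicts Lemma \ref{spec}(1). \\

\emph{Step 2. Suppose that $\dim T_t\ge n-2$ and that $\phi_t$ is not defined at a bad subset $V$. Then there is an exceptional divisor $E$ with $g(E)=V$ and $t_E\le t$, such that $E_W\to T_t$ is generically finite.}

Take $G$ as in Lemma \ref{graph}, and a prime divisor $G_W\subset W$ mapping onto it. Over a chart, we may assume that $W$ maps to $X_t$. If $G_W$ is not exceptional over $X_t$, then it is the transform of a divisor $E\subset X$ with $g(E)=V$ and $t_E\le t$. This applies when $G_W\to T_t$ is generically finite, and then we are done.

In the remaining case, $G_W\to T_t$ is surjective and $\dim T_t=n-2$. The components of its general fibres are curves of $L$-degree $0$, and their images are curves that sweep out $V$. We check that they are rational. If $G_W$ is exceptional over $X_t$, they are exceptional curves over a general fibre of $X_t\to T_t$, which is a klt surface. If not, Theorem \ref{mmp}(4) applies. So $V$ is $L$-covered, a contradiction. \\

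\emph{Step 3. Call a bad subset $V$ special if $V=g(E)$, where $E$ is exceptional, $t_E=\tau$, and $E_W\to T_\tau$ is generically finite. There is at most one special subset. If $V$ is special, there is a rational map $\rho:Y\dashrightarrow S$ to a space projective over $U$ that is defined at every bad subset and is generically finite on $V$.}

By \eqref{fib}, $\dim T_\tau=n-1$. A general fibre $C$ of $X_\tau\to T_\tau$ is a smooth curve in the smooth locus. It satisfies $(K_{X_\tau}+\Theta+\tau A)\cdot C=0$ and $A\cdot C>0$. Hence $C\cong\mathbb{P}^1$ and $\Theta\cdot C\le1$. This shows that $E$ is unique and that $E_W\to T_\tau$ is birational. Choose a birational morphism $S\to V$ with $S$ projective over $U$, and let $\rho$ be the composite
\[ Y\dashrightarrow T_\tau\dashrightarrow E\to V\dashrightarrow S. \]

Let $\Gamma$ be the graph of $\rho$. The curves $C$ give $L$-curves that sweep out $\Gamma$ and are contracted in $S$. So $\rho$ is admissible, by Lemma \ref{spec}(1) applied to $\Gamma\to S$. Restricting the relation $p^*L\sim_\R q^*L_T$ to $E_W$ shows that $L_T$ and $L|_V$ have the same pullback to $E_W$. It follows that the pullbacks of $L$ along $\Gamma\to Y$ and along $\Gamma\to S\to V\subset Y$ are numerically equivalent over $U$.

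Suppose that $\rho$ is not defined at a bad subset $V'$, and take $G\subset\Gamma$ as in Lemma \ref{graph}. Since $\dim S=n-2$, the morphism $G\to S$ is surjective. The fibre of $\Gamma\to Y$ over a general point of $V'$ has dimension $1$. It is a union of rational curves, by (C) applied to a chart of $Y$. These curves embed in $S$, sweep it out, and have degree $0$ for the pullback of $L|_V$. So $V$ is $L$-covered, a contradiction. Thus $\rho$ is defined at every bad subset. By construction, its restriction to $V$ is the inverse of $S\to V$. \\

\emph{Step 4. Construction of $B$.}

The set $B_0=g(\Ex(g))$ has codimension at least $2$, and its complement is quasi-projective over $U$. Let $V_1,\ldots,V_r$ be its bad components, and put $t_j=\min\{t_E:g(E)=V_j\}$. Order them so that $t_1\ge\cdots\ge t_r$ and the special subset, if there is one, comes last. Put $\rho_j=\rho$ if $V_j$ is special, and $\rho_j=\phi_{t_j}$ otherwise.

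We claim that $\rho_j$ is defined at every bad subset other than $V_{j+1},\ldots,V_r$, and that it is generically finite on $V_j$. By Step 3, we may assume that $V_j$ is not special. Step 1 gives $\dim T_{t_j}\ge n-2$. Suppose that $\rho_j$ is not defined at a bad subset $V$, and take $E$ as in Step 2. Then $V=V_i$ for some $i$. If $t_j>\tau$, then $t_i\le t_E<t_j$ by Theorem \ref{mmp}(3). If $t_j=\tau$, then $V_i$ is special. In both cases $i>j$. The rest of the claim follows from Step 1.

We now construct closed subsets $B_j$ of codimension at least $2$, with complements quasi-projective over $U$, whose bad components are among $V_{j+1},\ldots,V_r$. If $V_j\not\subset B_{j-1}$, take $B_j=B_{j-1}$. Otherwise, remove from $Y$ the indeterminacy locus of $\rho_j$ and the components of $B_{j-1}$ other than $V_j$, and call the result $Y^*$. The set $V_j\cap Y^*$ is finite over a neighbourhood of the generic point of its image under $\rho_j$. Lemma \ref{enlarge} gives an open set that contains $Y^*\setminus V_j$ and the generic point of $V_j$, and is quasi-projective over the target of $\rho_j$, hence over $U$. Let $B_j$ be its complement. Finally, take $B=B_r$.
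\end{proof}

Dlt modifications of algebraic spaces were constructed in \cite{VP} and \cite{Kol3}. We need one that is an ample model. To obtain it we use Koll\'ar's device of independent coefficients \cite{Kol3}.

\begin{lem}\label{dlt}
Assume $(\dagger)$. Let $Y_0\subset Y$ be a dense open set and $(Y_0,\Delta)$ a pair. Let $\Theta$ be the sum of the closure of $g^{-1}_*\Delta$ and the reduced exceptional divisor, and suppose that it has snc support. Then there is an $\R$-divisor $A$, ample over $U$, such that the ample model $f:Y'\to Y$ of $D=K_X+\Theta+A$ over $Y$ is $\Q$-factorial and log terminal, and is a dlt modification over $Y_0$. Every divisor contracted by $X\dashrightarrow Y'$ lies in $\Fix_Y(D)$.
\end{lem}
\begin{proof}
Choose Cartier divisors $H_i$, ample over $U$, that span $N^1(X/U)$. Put $A=\epsilon\sum h_iH_i$. Here the $h_i>0$ are algebraically independent over the field generated by the coefficients of $\Theta$, and $\epsilon\in\Q$ is as in Lemma \ref{small}, with $M=K_{Y_0}+\Delta$. Then every exceptional divisor of $f$ over $Y_0$ has discrepancy $\le-1$. We use primes for transforms on $Y'$.

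The space $\Lambda$ of Lemma \ref{ample} contains $D+\sum\R H_i$. So $Y'$ is the ample model of $D+\sum s_iH_i$ for all small $s_i$, and each $H_i'$ is $\Q$-Cartier. Any divisor on $X$ is a rational combination of the $H_i$ plus a $\Q$-divisor that is numerically trivial over $Y$. Over a chart, the latter stays numerically trivial on $X^{\min}$, and it descends to $Y'$ by the base point free theorem. Hence $Y'$ is $\Q$-factorial.

Take a common resolution $p:W\to X$, $r:W\to Y'$, and put
\[ J=r^*A'-p^*A,\qquad N'=p^*D-r^*D'. \]
By the negativity lemma, $J\ge0$ and its support is a union of fibres of $r$. Since $Y'$ is the ample model of $D+sA$ for small $s>0$, we have $N'\ge sJ$. Outside $r(J)$, the divisor $p^*A$ is trivial on the fibres of $r$, so $Y'\dashrightarrow X$ is a morphism there. It contracts no divisor and $X$ is smooth, so it is an open immersion there. Thus every divisor contracted by $X\dashrightarrow Y'$ appears in $J$, and hence in $N'$.

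It also follows that $(Y',\Theta')$ is snc outside $r(J)$. The equality
\[ p^*(K_X+\Theta)-r^*(K_{Y'}+\Theta')=N'+J \]
shows that every divisor with centre in $r(J)$ has discrepancy $>-1$. So $(Y',\Theta')$ is dlt, and $Y'$ is log terminal.
\end{proof}

For the applications to non-proper spaces, we let the pair be defined only on an open set.

\begin{thm}[cf. Theorem \ref{main}]\label{main2}
Suppose that $\psi:Y\to U$ is proper with $Y$ normal, that $Y_0\subset Y$ is a dense open set, and that $(Y_0,\Delta)$ is a pair. Then there are a projective birational morphism $f:Y'\to Y$, which is a $\Q$-factorial dlt modification over $Y_0$, and a closed union $Z\subset Y$ of null rational curves, of codimension at least $2$, such that $Y'\setminus f^{-1}(Z)$ is quasi-projective over $U$.
\end{thm}
\begin{proof}
Choose $L$ in the relative interior of the nef cone of $Y/U$. Take $\Theta$, $A$, $D$ and $Y'$ as in Lemma \ref{dlt}, and apply Theorem \ref{mmp} to $\Theta$ and $A$. Put $T=T_\tau$, and let $\Gamma$ be the graph of $\phi_\tau:Y\dashrightarrow T$. Let $Z_0\subset Y$ be the image of the union of the positive-dimensional fibres of $\Gamma\to T$. It is closed and $L$-covered.

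Theorem \ref{codim}, applied to $Y'$ and $f^*L$, gives a closed subset $B\subset Y'$. We claim that there is a subset $B'\subset f^{-1}(Z_0)$ with the same properties. If $Z_0=Y$, take $B'=B$. Otherwise $\Gamma\to T$ is birational, so $\tau=1$ and $D_1=D+mL$ is big. On a common resolution of $X$, $Y'$ and $T$ we have
\begin{equation}\label{two}
p^*D_1=q^*H_T+N=r^*(D'+mL)+N',
\end{equation}
where $H_T$ is ample over $U$, $N\ge0$ is $q$-exceptional and $N'\ge0$ is $r$-exceptional. The divisor $N'-N$ is $r$-nef, so $N\ge N'$ by the negativity lemma. By Lemma \ref{dlt}, every divisor contracted by $X\dashrightarrow Y'$ is then contracted by $X\dashrightarrow T$. So $\phi:Y'\dashrightarrow T$ is a birational contraction. It is admissible by Theorem \ref{mmp}(1). By Lemma \ref{graph}, its indeterminacy locus $I$ has no bad components.

Put $Y^\circ=Y\setminus Z_0$. By Zariski's Main Theorem, the preimage of $Y^\circ$ in $\Gamma$ maps isomorphically onto an open set $T^\circ\subset T$. Thus $T^\circ$ is proper over $Y^\circ$, and \eqref{two} shows that it is the ample model of $D$ over $Y^\circ$. By uniqueness, $\phi$ restricts to an isomorphism $f^{-1}(Y^\circ)\to T^\circ$. Since $Y'$ is separated and irreducible, $f^{-1}(Y^\circ)$ is the whole preimage of $T^\circ$ in $Y'\setminus I$. Lemma \ref{enlarge}, applied to $Y'\setminus I\to T$, now proves the claim with
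\[ B'=(B\cup I)\cap f^{-1}(Z_0). \]

Let $V$ be a component of $f(B')$. If $V$ has codimension $2$, then it is the generically finite image of an $L$-covered component of $B'$. So it is $L$-covered, by Lemma \ref{spec}(1). Otherwise $V$ has codimension at least $3$. As $V\subset Z_0$, Lemma \ref{spec}(2) places it in an $L$-covered closed subset of codimension at least $2$. Let $Z$ be the union of the $L$-covered sets obtained in this way. It contains $f(B')$, and it is a union of null rational curves by Lemma \ref{spec}(3).
\end{proof}

\begin{cor}[cf. Corollaries \ref{moi} and \ref{open}]
Suppose that $Y\to U$ is proper with $Y$ normal, and that the dense open set $Y_0\subset Y$ is $\Q$-factorial and log terminal. Then $Y_0\setminus Z$ is quasi-projective over $U$ for some closed union $Z\subset Y$ of null rational curves of codimension at least $2$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main2} with $\Delta=0$. Over $Y_0$, the morphism $f$ is small and projective with $\Q$-factorial target, so it is an isomorphism.
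\end{proof}

Corollary \ref{moi} is the case $Y_0=Y$. If no null rational curve meets $Y_0$, then $Z\cap Y_0$ is empty, which gives one direction of Corollary \ref{open}. For the other direction, take a normal projective compactification. The last sentence of that corollary follows because compactifications always exist \cite{CLO}.

\section{Projectivity without Modifications}

We now ask when $Y$ itself is projective.

\begin{thm}[cf. Theorem \ref{proj}]\label{proj2}
Suppose that $\psi:Y\to U$ is proper and that $(Y,\Delta)$ is a pair. Then $\psi$ is projective if and only if
\begin{enumerate}
\item $Y$ contains no null rational curve,
\item $Y$ carries a $\psi$-big Cartier divisor $M$, and
\item some $\psi$-nef $\R$-Cartier divisor $L$ on $Y$ is $\psi$-ample on $\Nklt(Y,\Delta)$.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are clearly necessary, so assume that they hold. After adding a nef class to $L$, we may assume that it lies in the relative interior of the nef cone. Then there are no $L$-curves. On a log resolution as in $(\dagger)$, write
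\[ K_X+\Theta_0=g^*(K_Y+\Delta)+F-G. \]
Here $(X,\Theta_0)$ is klt, $F\ge0$ is exceptional, and $G\ge0$ is supported over $\Nklt(Y,\Delta)$.

Relative ampleness can be checked over a chart of $U$. There we can write $g^*M\sim_\Q A_0+E_0$, with $A_0$ ample and $E_0\ge0$. Choose $\epsilon>0$ such that $(X,\Theta_0+\epsilon E_0)$ is klt. Apply Theorem \ref{mmp} to this pair and $A=\epsilon A_0$, with $m$ so large that
\[ P=K_Y+\Delta+\epsilon M+mL \]
is $\psi$-ample on $\Nklt(Y,\Delta)$. We have $D_1\sim_\R g^*P+F-G$.

Since there are no $L$-curves, every fibre of the graph of $\phi_\tau$ over $T=T_\tau$ is a point. So $\tau=1$, and the inverse of $\phi_1$ is a birational morphism $h:T\to Y$. Let $R$ be the transform of $G-F$ on $T$. Then $h^*P-R$ is ample over $U$. By the negativity lemma $R\ge0$, so $R$ is supported over $\Nklt(Y,\Delta)$.

The ampleness of $h^*P-R$, and of $P$ on the non-klt locus, persists when we replace $P$ by a nearby $\Q$-Cartier $\Q$-divisor on $Y$. Let $V$ be a positive-dimensional subvariety of a fibre of $\psi$. If $V\subset\Nklt(Y,\Delta)$, then $P|_V$ is ample. If not, choose a subvariety $V'\subset T$ that maps generically finitely onto $V$. It is not contained in the support of $R$, so $h^*P|_{V'}$ is big, and hence so is $P|_V$. By (D), $P$ is $\psi$-ample.
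\end{proof}

\begin{cor}\label{lowdim}
Suppose that $\psi:Y\to U$ is proper, that $(Y,\Delta)$ is a pair, and that $Y$ carries a $\psi$-big Cartier divisor. (The last condition holds if $Y$ is $\Q$-factorial, or if $\psi$ is generically finite.)
\begin{enumerate}
\item If $\Nklt(Y,\Delta)$ is finite over $U$, then $\psi$ is non-projective if and only if $Y$ contains a null rational curve.
\item If the fibres of $\Nklt(Y,\Delta)\to U$ have dimension at most $1$, then $\psi$ is non-projective if and only if $Y$ contains a null curve that is rational or lies in $\Nklt(Y,\Delta)$.
\end{enumerate}
\end{cor}
\begin{proof}
It is enough to prove (2). Suppose that there is no such curve, and take $L$ in the relative interior of the nef cone. By Lemma \ref{spec}(3), $L$ is positive on the curves in the fibres of $\Nklt(Y,\Delta)\to U$. These curves are components of fibres, so they have finitely many numerical classes. Hence all rational classes near $L$ are positive on them, and are $\psi$-ample on $\Nklt(Y,\Delta)$ by (D). The same then holds for $L$, and Theorem \ref{proj2} applies.
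\end{proof}

The non-klt locus of a normal threefold has dimension at most $1$, so (2) contains Koll\'ar's criterion. The next example shows that the curves in the non-klt locus cannot be left out.

\begin{thm}[cf. Theorem \ref{ex}]
There is a $\Q$-factorial, log canonical Moishezon threefold $Y$ with no rational curves, whose non-klt locus is a non-empty disjoint union of numerically trivial elliptic curves. No small modification of $Y$ is projective.
\end{thm}
\begin{proof}
Let $E$ be a complex elliptic curve without complex multiplication, with origin $o$. Put $S=E\times E$ and $\sigma(x,y)=(y,-x)$. The divisor $H=3(o\times E+E\times o)$ is very ample and $\sigma$-invariant. The space $\mathrm{NS}(S)_\Q$ consists of the symmetric $2\times2$ matrices, and $\sigma$ fixes only the scalar ones. Also, $\sigma^2$ acts as $-1$ on $\Pic^0(S)$. So the invariant part of $\Pic(S)_\Q$ is $\Q H$.

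Let $V$ be the normal projective cone over $(S,H)$, with vertex $v$. The blow-up of $v$ is smooth, with exceptional divisor $S$ of discrepancy $-1$, so $V$ is log canonical. Let $J$ be an abelian threefold with $\mathrm{Hom}(E,J)=0$, and let $\sigma$ act on $J$ as a translation of order $4$. The diagonal action on $V\times J$ is free. Let $Q$ be the quotient.

Since $V\setminus\{v\}$ is a line bundle over $S$, we have $\mathrm{Cl}(V\times J)=\Pic(S)\times\Pic(J)$, and $H$ corresponds to the Cartier class $\mathcal{O}_V(1)$. So every invariant divisor on $V\times J$ is $\Q$-Cartier, and $Q$ is $\Q$-factorial.

Embed $Q$ in a projective space, and let $Y_1\subset Q$ be cut out by three general hypersurfaces of degree $d\ge3$. Ravindra and Srinivas \cite[Theorem 1]{RS} proved that the class group of a normal projective variety of dimension at least $4$ restricts isomorphically to that of a general member of an ample, base point free linear system. Hence $Y_1$ is a normal, $\Q$-factorial threefold.

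Containing a given positive-dimensional variety imposes at least $d+1>\dim J$ conditions on a hypersurface of degree $d$. So each of the three hypersurfaces lowers the dimension of every fibre over $J/\langle\sigma\rangle$. Thus $Y_1$ is finite over an abelian variety, and it contains no rational curves.

By Bertini's Theorem, $Y_1$ is smooth away from the image of $\{v\}\times J$, and the hypersurfaces cut this image transversally in a non-empty finite set. Near each point of this set, the implicit function theorem identifies $Y_1$ analytically with a neighbourhood of $v$ in $V$. The affine cone over $(S,H)$ has the small modification
\[ \mathrm{Spec}_E\bigoplus_{j\ge0}(\mathrm{pr}_1)_*\mathcal{O}_S(jH), \]
which replaces $v$ by a copy of $E$. Performing it at each singular point of $Y_1$ gives a normal Moishezon threefold $Y$ and a small morphism $Y\to Y_1$.

Every divisor on $Y$ is the pullback of a $\Q$-Cartier divisor on $Y_1$. So $Y$ is $\Q$-factorial and log canonical, and the exceptional elliptic curves are numerically trivial. They are the centres of the divisors $S$, so they form the non-klt locus. Neither $Y_1$ nor the fibres of $Y\to Y_1$ contain rational curves, so $Y$ contains none. Finally, a projective small modification of $Y$ would be a non-trivial projective small modification of the $\Q$-factorial variety $Y_1$, which is impossible.
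\end{proof}

\begin{rmk}
We do not know whether condition (2) of Theorem \ref{proj2} can be dropped when $(Y,\Delta)$ is klt. The question is tied to the existence of rational curves on Calabi--Yau varieties. Suppose that a smooth Calabi--Yau threefold of Picard number $1$ contained exactly one rational curve, and that this curve were smooth with normal bundle $\mathcal{O}(-1)^{\oplus2}$. Contracting it would give a non-projective terminal threefold without rational curves. One expects that no such Calabi--Yau threefold exists, but our methods do not rule it out.
\end{rmk}

\end{document}
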